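\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,latexsym}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\dv}{{\rm div}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}

\title{The Riemann problem for a Chaplygin gas \\ with general irrotational data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular elliptic problem that Serre solved in convex domains, by means of the Hilbert metric, describes the subsonic part of a self-similar flow of a Chaplygin gas. We treat here the whole Riemann problem. In the plane, let the data be irrotational, scale-invariant and merely bounded. Whatever its size, there is at most one bounded self-similar potential solution. This solution exists if the oscillation of the data is small. For large data, the existence of a solution with a connected subsonic zone is decided by a semilinear wave equation in one space variable. In higher dimension, we prove existence for nearly constant data that are smooth off the origin.
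\end{abstract}

\section{Introduction}

A Chaplygin gas in $\R^n$, with density $\rho$ and velocity $u$, obeys the Euler equations
\begin{eqnarray}
\label{eq:mass}
\partial_t\rho+\dv(\rho u) & = & 0, \\
\label{eq:mom}
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p & = & 0,\qquad p=-1/\rho.
\end{eqnarray}
Its sound speed is $c=1/\rho$. The {\em Riemann problem} is the Cauchy problem whose data $(\rho_0,u_0)$ is constant along each ray issued from the origin.

We deal with irrotational flows. A {\em solution} is a pair $(\rho,u)$, depending only upon $\xi=x/t$, with the following properties. The functions $\rho$, $1/\rho$ and $u$ are bounded. The Cauchy problem for (\ref{eq:mass},\ref{eq:mom}) holds in the sense of distributions. There is a Lipschitz potential $\Phi(t,x)$, homogeneous of degree one, such that
\begin{equation}\label{eq:Bern}
\nabla\Phi=u,\qquad\partial_t\Phi+\frac12|u|^2=\frac12c^2,\qquad\nabla\Phi(0,\cdot)=u_0.
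\end{equation}
Nothing is assumed about the pattern of the waves, and no entropy inequality is imposed.

\paragraph{Notations.} We write $\Phi=t\,(\phi(\xi)+\frac12|\xi|^2)$ and $v=\nabla\phi=u-\xi$. For $t>0$, the equations become
\begin{equation}\label{eq:ss}
c^2=2\phi+|v|^2,\qquad\dv(\rho v)+n\rho=0,\qquad\dv\,T+(n+1)\rho v=0,
\end{equation}
where $T=\rho v\otimes v-cI$. The {\em subsonic zone} $\Omega=\{\phi>0\}$ is bounded, because $\phi\sim-\frac12|\xi|^2$ at infinity. The {\em supersonic zone} is $\{\phi<0\}$. In both of them we put $w=\sqrt{2|\phi|}$. In $\Omega$, the conservation of mass reads
\begin{equation}\label{eq:BVP}
\dv\frac{\nabla w}{\sqrt{1+|\nabla w|^2}}+\frac n{w\sqrt{1+|\nabla w|^2}}=0,\qquad w|_{\partial\Omega}=0.
\end{equation}

Every solution conserves the energy $E=\frac12\rho|u|^2+\frac1{2\rho}$ for $t>0$. Indeed, one has $Ev+pu=(\frac12|\xi|^2-\phi)\rho v+T\xi$, and the divergence of this field is $-nE$ by (\ref{eq:ss}).

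\subsection{Data}

By {\em data} we mean a density $\rho_0=1/c_0$, homogeneous of degree zero with $\rho_0$ and $c_0$ bounded, and a velocity $u_0=\nabla\Phi_0$, where $\Phi_0$ is Lipschitz and homogeneous of degree one. The classical case is that of piecewise constant data without slip lines. Here, the data may have infinitely many jumps, or an infinite total variation on the unit sphere.

The problem is invariant under Galilean transformations, and under the scaling $(\rho,u)(t,x)\mapsto(\rho/k,ku)(kt,x)$. Every constant state is thus equivalent to $(\rho,u)=(1,0)$.

\subsection{Motivations}

In one space dimension, Lax's theorem solves the Riemann problem for all data of small oscillation. In several dimensions, the self-similar equations change type across an unknown curve. The existence theorems then concern particular configurations, whose wave pattern is known in advance; see for instance \cite{CF}.

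Serre \cite{S09} discovered that the Chaplygin gas is a favourable case, because its shocks are characteristic. For piecewise constant data, he built the supersonic flow from interactions of planar shocks. There remained the problem (\ref{eq:BVP}), in a convex domain bounded by arcs of circles. This is the equation of minimal graphs in hyperbolic space. Its solvability in arbitrary convex domains is the subject of \cite{S16,S17}. Other planar configurations are studied in \cite{CQ,GSZ,Lo}, and a steady three-dimensional one in \cite{S11}.

As far as we know, three questions were left open. The first is whether the problem can be solved for general data, when the waves cannot be counted; in particular, why should the subsonic zone be convex? The second is whether the solution is unique when its structure is not prescribed. Some restriction is needed here, since convex integration produces infinitely many admissible weak solutions for certain Riemann data \cite{BKM}. The third is what happens for $n\ge3$.

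\subsection{Content of this paper}

We begin with uniqueness, which holds without any smallness.
\begin{thm}\label{th:uniq}
Let $n=2$. For every data, the Riemann problem has at most one solution.
\end{thm}
The next statement is a planar counterpart of Lax's theorem.
\begin{thm}\label{th:small}
Let $n=2$. There is an absolute constant $\epsilon>0$ with the following property. If
$$|c_0-\bar c|+|u_0-\bar u|\le\epsilon\,\bar c\qquad\hbox{almost everywhere}$$
for some constant state $(\bar c,\bar u)$, then the Riemann problem has one and only one solution. Its subsonic zone is convex, with a ${\cal C}^{1,1}$ boundary.

For every $M>0$, the same holds for all data in an $L^\infty$-neighbourhood of the radial outflow $(\rho_0,u_0)=(1,Mx/|x|)$.
\end{thm}
Large data may have no solution, as is well known in one dimension. In Section \ref{s:string}, we attach to the data a Cauchy problem for a semilinear wave equation in one space variable. We call the data {\em regular} if this problem does not break down (Definition \ref{d:reg}). Theorem \ref{th:small} will follow from
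\begin{thm}\label{th:crit}
Let $n=2$. The Riemann problem has a solution with a connected subsonic zone if and only if the data is regular. Then $\Omega$ is convex, $\partial\Omega$ is of class ${\cal C}^{1,1}$, and its curvature lies between $\inf\rho$ and $\sup\rho$.

If a regular data is continuous on the unit circle, then all data in an $L^\infty$-neighbourhood of it are regular.
\end{thm}
In higher dimension, we need smoothness away from the origin.
\begin{thm}\label{th:high}
Let $n\ge3$. There exist $N$ and $\epsilon>0$ such that the Riemann problem has a solution for every data that is smooth on the unit sphere and satisfies
$$\|\rho_0-1\|_{{\cal C}^N(S^{n-1})}+\|u_0\|_{{\cal C}^N(S^{n-1})}\le\epsilon.$$
Its subsonic zone is convex, and the solution is smooth away from $\partial\Omega$.
\end{thm}
We do not treat slip lines or vorticity, nor shocks when $n\ge3$. For large data, our criterion is a reduction to a one-dimensional problem, and not a closed formula.

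\section{The supersonic flow as a string}\label{s:string}

Until Section \ref{s:sub}, the dimension is $n=2$. We identify $\R^2$ with $\C$, and denote by $\cdot$ and $\wedge$ the scalar product and the determinant.

\subsection{A cone in Minkowski space}

Potential flows of a Chaplygin gas are time-like minimal hypersurfaces in disguise; this is due to Bordemann \& Hoppe \cite{BH}. We need a version for Lipschitz potentials. Endow $\R\times\C\times\R$ with the Lorentzian product
$$\langle(z,\eta,\chi),(z',\eta',\chi')\rangle=\eta\cdot\eta'-z\chi'-\chi z'.$$
Let $\Phi$ be Lipschitz and homogeneous of degree one. Define $u$ and $c$ by (\ref{eq:Bern}), and assume that $c$ lies between two positive constants. The graph of $\Phi$ is a cone, with induced metric $G=|dx-u\,dt|^2-c^2dt^2$ and volume element $c\,dx\,dt$. For a test function $\zeta$, one has
$$c\,G^{-1}(dt,d\zeta)=-\rho(\zeta_t+u\cdot\nabla\zeta),\qquad c\,G^{-1}(dx,d\zeta)=-\rho u(\zeta_t+u\cdot\nabla\zeta)+c\nabla\zeta.$$
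Hence (\ref{eq:mass},\ref{eq:mom}) say that $t$ and $x$ solve the wave equation of $G$.

Put $q=|x|^2-2t\Phi$, which equals $-2t^2\phi$ when $t>0$. Let $\cS$ be the set of rays of the half-space $t\ge0$ on which $q>0$. This is the supersonic zone, completed by the circle $t=0$, whose angle we denote by $\theta$. Define on $\cS$ the locally Lipschitz maps
$$X=(z,\eta,\chi)=q^{-1/2}(t,x,\Phi),\qquad Y=(z,\eta).$$
Then $\langle X,X\rangle=1$: the surface $X$ lies in de Sitter space. For $t>0$,
\begin{equation}\label{eq:X}
X=\frac1w\left(1,\,\xi,\,\frac{|\xi|^2-w^2}2\right).
\end{equation}
The function $z=1/w$ is proper on $\cS$, and vanishes exactly on the boundary circle.

With $r=\sqrt q$, we have $G=dr^2+r^2g$, where $g=\langle dX,dX\rangle$ is a Lorentzian metric on $\cS$. Both $g$ and its inverse are locally bounded. From $t=rz$ and $G^{-1}(dt,dt)=-\rho^2$, we get
\begin{equation}\label{eq:time}
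g^{-1}(dz,dz)=-\rho^2-z^2.
\end{equation}
Take as test functions the products of a function of $r$ and a function on $\cS$. We find that, in the region $q>0$, the Cauchy problem for (\ref{eq:mass},\ref{eq:mom}) is equivalent to
\begin{equation}\label{eq:weak}
\int_\cS\left(g^{-1}(dY,d\zeta)-2Y\zeta\right){\rm vol}_g=\int_0^{2\pi}\rho_0\,(1,u_0)\,\zeta\,d\theta
\end{equation}
for every compactly supported Lipschitz function $\zeta$ on $\cS$.

\subsection{A semilinear wave equation}

A {\em null chart} is a locally bi-Lipschitz chart $(\lambda,\mu)$ of a part of $\cS$, in which $X_\lambda$ and $X_\mu$ are null vectors, and $z_\lambda,z_\mu$ are locally bounded below by a positive constant. We may then write
\begin{equation}\label{eq:ab}
X_\lambda=z_\lambda\left(1,a,\frac{|a|^2}2\right),\qquad X_\mu=z_\mu\left(1,b,\frac{|b|^2}2\right),\qquad a,b\in\C.
\end{equation}
\begin{lemma}\label{l:wave}
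In the interior of a null chart, (\ref{eq:weak}) is equivalent to
\begin{equation}\label{eq:wave}
X_{\lambda\mu}=\Lambda X,\qquad\Lambda:=-\langle X_\lambda,X_\mu\rangle.
\end{equation}
Suppose that (\ref{eq:wave}) holds, and that the chart maps a subset $\cS'$ onto a relatively open subset of $\{\lambda+\mu\ge0\}$. Then, for $\zeta$ compactly supported in $\cS'$,
\begin{equation}\label{eq:flux}
\int_{\cS'}\left(g^{-1}(dY,d\zeta)-2Y\zeta\right){\rm vol}_g=\int\big((Y_\lambda+Y_\mu)\zeta\big)(\sigma,-\sigma)\,d\sigma.
\end{equation}
\end{lemma}

\bepr
Since $g=-2\Lambda\,d\lambda\,d\mu$, the integrand is
$$-(Y_\lambda\zeta_\mu+Y_\mu\zeta_\lambda+2\Lambda Y\zeta)\,d\lambda\,d\mu.$$
Thus (\ref{eq:weak}) means $Y_{\lambda\mu}=\Lambda Y$ in the interior. The remaining component of (\ref{eq:wave}) follows from $\langle X,X\rangle=1$, which gives $\langle X,X_{\lambda\mu}-\Lambda X\rangle=0$ where $z>0$. Finally, $X_\lambda$ is Lipschitz in $\mu$ and $X_\mu$ is Lipschitz in $\lambda$. They have traces on $\lambda+\mu=0$, and an integration by parts yields (\ref{eq:flux}).
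\enpr

Suppose that the boundary point of angle $\theta$ has coordinates $(\theta,-\theta)$. Then $Y_\lambda-Y_\mu=(0,ie^{i\theta})$ there, and the initial condition is $Y_\lambda+Y_\mu=\rho_0(1,u_0)$. In the notation (\ref{eq:ab}), the Cauchy data at $(\theta,-\theta)$ are therefore
\begin{equation}\label{eq:data}
X=(0,e^{i\theta},\Phi_0(e^{i\theta})),\qquad z_\lambda=z_\mu=\frac{\rho_0}2,\qquad a,b=u_0\pm ic_0e^{i\theta}.
\end{equation}
They are compatible, in the sense that $dX/d\theta=X_\lambda-X_\mu$. They satisfy the constraints
\begin{equation}\label{eq:cons}
\langle X,X\rangle=1,\qquad\langle X,X_\lambda\rangle=\langle X,X_\mu\rangle=\langle X_\lambda,X_\lambda\rangle=\langle X_\mu,X_\mu\rangle=0.
\end{equation}

Equation (\ref{eq:wave}) is that of wave maps in one space variable, whose local theory is classical \cite{Gu}. Let $\cC$ be the graph of a decreasing bi-Lipschitz function. The {\em triangle} of a point above $\cC$ is bounded by $\cC$ and by the two coordinate lines through that point.
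\begin{lemma}\label{l:loc}
Let compatible data $(X,X_\lambda,X_\mu)$, bounded and measurable, be given on a compact arc of $\cC$. Then (\ref{eq:wave}) has a Lipschitz solution near this arc. Lipschitz solutions are unique in every triangle, and are ${\cal C}^1$ if the data are continuous. They satisfy (\ref{eq:cons}) if the data do.

If the solution exists on a compact union of triangles, then so do the solutions with $L^\infty$-close data, and they are close to it in the Lipschitz norm.
\end{lemma}

\bepr
The problem reads $X=X_{\rm lin}+\int\!\!\int\Lambda X$, where $X_{\rm lin}$ is d'Alembert's solution and the integral runs over the triangle. The first derivatives of the last term are integrals of $\Lambda X$ along the sides of the triangle. Picard's iteration and Gronwall's lemma therefore apply in $W^{1,\infty}$, and in ${\cal C}^1$. The function $F=\langle X,X\rangle-1$ solves $F_{\lambda\mu}=2\Lambda F$ with zero data, so that it vanishes. Then $\partial_\mu\langle X_\lambda,X_\lambda\rangle=\Lambda F_\lambda=0$, and likewise for $X_\mu$.
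\enpr

\subsection{Regular data}

Let $X$ solve (\ref{eq:wave},\ref{eq:cons}), with $z_\lambda,z_\mu\ne0$. By (\ref{eq:cons}), the vectors
$$A=za-\eta,\qquad B=zb-\eta$$
have unit length. Where $z>0$, define $\xi$ and $w$ by (\ref{eq:X}). Using $\Lambda=\frac12z_\lambda z_\mu|a-b|^2$, one checks that (\ref{eq:wave},\ref{eq:cons}) is equivalent there to
\begin{equation}\label{eq:W}
\begin{array}{c}
\xi_\lambda=-w_\lambda A,\qquad\xi_\mu=-w_\mu B,\qquad|A|=|B|=1,\\[4pt]
w\,w_{\lambda\mu}=(1+A\cdot B)\,w_\lambda w_\mu,\qquad w\,\xi_{\lambda\mu}=w_\lambda\xi_\mu+w_\mu\xi_\lambda.
\end{array}
\end{equation}
When $A\cdot B>-1$, we write $A=e^{i(\nu-\delta)}$ and $B=e^{i(\nu+\delta)}$ with $|\delta|<\frac\pi2$, and we {\em define}
\begin{equation}\label{eq:c}
c:=\frac{A\wedge(b-a)}{1+A\cdot B}\,.
\end{equation}
This equals $c_0$ for the data (\ref{eq:data}), and $w\tan\delta$ where $z>0$.

The notation is consistent. Suppose that $\xi$ is locally bi-Lipschitz, and view $\phi=-\frac12w^2$ as a function of $\xi$. The first line of (\ref{eq:W}) gives $v\cdot A=v\cdot B=w$. Hence $v=we^{i\nu}/\cos\delta$ and
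\begin{equation}\label{eq:sound}
2\phi+|v|^2=c^2,\qquad|u-a|=|c|.
\end{equation}
The sign of $c$ is that of the Jacobian $\xi_\lambda\wedge\xi_\mu$.

We call {\em period} the translation $(\lambda,\mu)\mapsto(\lambda+2\pi,\mu-2\pi)$.
\begin{defin}\label{d:reg}
Let $D$ range over the relatively open subsets of $\{\lambda+\mu\ge0\}$ that are invariant under the period, and contain the initial line and the triangles of their points. The data is {\em regular} if, for some such $D$, the problem (\ref{eq:wave},\ref{eq:data}) has a locally Lipschitz solution in $D$ such that
\begin{itemize}
\item $z$ is proper modulo the period, and $z_\lambda,z_\mu$ are locally bounded below by a positive constant,
\item $A\cdot B>-1$, and $c$ lies between two positive constants.
\end{itemize}
\end{defin}
For the state at rest, $D$ is the strip $\lambda+\mu<\pi$, and $z=\tan\frac12(\lambda+\mu)$, $c\equiv1$.

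\section{The strategy for existence and uniqueness}

The supersonic flow is determined from infinity inwards, with $z$ as a time variable. It reaches the sonic curve when $z=+\infty$. The subsonic flow is then given by (\ref{eq:BVP}). This plan meets four difficulties.
\begin{itemize}
\item The characteristic fields of an arbitrary solution are only measurable, and $z$ may have saddle points. Null charts have to be constructed.
\item The equation (\ref{eq:wave}) gives no uniform control of $c$ as $z\rightarrow+\infty$. We use a duality which exchanges $z$ with $1/z$ and $c$ with $\rho$. It turns the sonic curve into an ordinary Cauchy line.
\item The sonic curve must be convex. The duality shows that its curvature is a weak limit of the density.
\item The subsonic density must be bounded on both sides, and the two flows must match. The Hilbert metric provides the bound from below.
\end{itemize}

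\section{Uniqueness}

\subsection{Construction of null charts}

The next lemma extends a fact known for bounded solutions of linearly degenerate systems, where one passes to Lagrangian coordinates (see \cite{Pe}). We use Sto\"\i low's theorem \cite[Section 5.5]{AIM}: a planar Lipschitz map whose Jacobian is bounded below by a positive constant is the composition of a quasiconformal homeomorphism and a holomorphic function.

\begin{lemma}\label{l:chart}
Let a solution be given. Let $P\in\cS$ and $z_*=z(P)$.

Near $P$, the set $\{z>z_*\}$ consists of $m\ge1$ sectors with vertex $P$. If $z_*>0$, they alternate with $m$ sectors where $z<z_*$. If $z_*=0$, then $m=1$.

Each sector of $\{z>z_*\}$ is bounded by a bi-Lipschitz arc $\cC$ through $P$. Let $\sigma$ be any bi-Lipschitz parameter on $\cC$, vanishing at $P$. Then a neighbourhood of $P$ in the closed sector has a null chart onto a neighbourhood of $0$ in $\{\lambda+\mu\ge0\}$, in which $\cC$ is $\sigma\mapsto(\sigma,-\sigma)$. If $m=1$ and $z_*>0$, there is a null chart in a full neighbourhood of $P$.

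Finally, $\phi$ has no local extremum at a point where $\phi\le0$.
\end{lemma}
We say that $P$ is a {\em saddle} if $m\ge2$.

\bigskip

\bepr
Let $\star$ be the Hodge operator of $g$. The form $\star dz$ is bounded near $P$, and so is $d\star dz$ by (\ref{eq:weak}). Integrating the latter along one coordinate, we find a $1$-form $e$ with $de=d\star dz$ and $|e|\le C\,{\rm dist}(\cdot,P)$. Thus $\star dz-e=dy$ for a Lipschitz function $y$ that vanishes at $P$. By (\ref{eq:time}), the Jacobian of $\Theta=(z-z_*)+iy$ has a constant sign and is bounded away from zero near $P$.

If $z_*>0$, Sto\"\i low's theorem gives $\Theta=h^m$ near $P$, where $h$ is a quasiconformal map onto a disk. If $z_*=0$, we first extend $\Theta$ by reflection across $\partial\cS$; then $m=1$, because $z$ vanishes only on $\partial\cS$. This describes the sectors. Each closed sector is mapped homeomorphically onto a half-disk. The inverse map is quasiconformal with a bounded differential, hence Lipschitz.

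We now use $(z,y)$ as coordinates in this half-disk. The forms $\omega_\pm=dz\pm\star dz$ are null. Write $\omega_+=M\,dz+N\,dy$. The coefficients $M,N$ are close to $1$ near $P$, and $f=N_z-M_y$ is bounded. Mollify them with a kernel that involves only larger values of $z$, and solve
$$N^\epsilon\lambda^\epsilon_z=M^\epsilon\lambda^\epsilon_y,\qquad\lambda^\epsilon(z_*,y)=y.$$
Then $d\lambda^\epsilon=k^\epsilon\omega^\epsilon_+$, where $k^\epsilon=1/N^\epsilon$ on the diameter and
$$N^\epsilon k^\epsilon_z-M^\epsilon k^\epsilon_y=-f^\epsilon k^\epsilon.$$
In a small half-disk, $k^\epsilon$ is thus uniformly close to $1$. A subsequence converges weakly, while $\omega_+^\epsilon$ converges strongly. We obtain a Lipschitz function $\lambda$, equal to $y$ on the diameter, with $d\lambda=k\omega_+$ and $k$ close to $1$. In the same way $\omega_-$ gives $\mu$, equal to $-y$ on the diameter.

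The map $(\lambda,\mu)$ is close to $(z-z_*+y,z-z_*-y)$ in the Lipschitz norm, so that it is a null chart. If $\sigma=\ell(y)$ with $\ell$ increasing, we replace it by $(\ell(\lambda),-\ell(-\mu))$. If $\ell$ is decreasing, we first exchange $\lambda$ and $\mu$. When $m=1$ and $z_*>0$, the construction works in the full disk.

For the last claim, replace $z$ by $\phi$ and $\star dz$ by $\omega=\rho(v_1d\xi_2-v_2d\xi_1)$. By (\ref{eq:ss}), $d\omega$ is bounded and $d\phi\wedge\omega=\rho(c^2-2\phi)\,d\xi_1\wedge d\xi_2$. Near a point where $\phi\le0$, the function $\phi$ is therefore the real part of an open map.
\enpr

\subsection{Proof of Theorem \ref{th:uniq}}

Consider two solutions with the same data. Say that a level $z_*\ge0$ is {\em good} if the compact sets $\{z^1\le z_*\}$ and $\{z^2\le z_*\}$ are equal, and $X^1=X^2$ on them. The level $0$ is good. For $z_*>0$, the set $\{z^j\le z_*\}$ is the closure of $\{z^j<z_*\}$ by Lemma \ref{l:chart}. Thus the good levels form a closed interval.

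Let $z_*$ be good, and let $P$ be a point at this level. The sectors of $\{z>z_*\}$ at $P$ are the same for both solutions. Take one of them, with boundary $\cC$, and use the same parameter $\sigma$ to construct the two null charts. We obtain two solutions of (\ref{eq:wave}) near the origin in $\{\lambda+\mu\ge0\}$.

Let us compare their Cauchy data. The values of $X$ are equal, and so are those of $X_\lambda-X_\mu=dX/d\sigma$. If $z_*=0$, then $Y_\lambda+Y_\mu$ is prescribed by (\ref{eq:weak}) and (\ref{eq:flux}). If $z_*>0$, let $\zeta$ be supported near a point of $\cC\setminus\{P\}$. By (\ref{eq:weak}), the left-hand side of (\ref{eq:flux}) is the opposite of the same integral over $\{z<z_*\}$, where the solutions coincide. In both cases, $Y_\lambda$ and $Y_\mu$ agree almost everywhere on $\cC$. So do $X_\lambda$ and $X_\mu$, by (\ref{eq:ab}).

By Lemma \ref{l:loc}, the two solutions of (\ref{eq:wave}) are equal near the origin. A point of $\cS$ is the ray through its image $Y$. Hence the two charts coincide, and $X^1=X^2$ near $P$ in the sector. This holds for all sectors and all $P$, so that $X^1=X^2$ in a neighbourhood of $\{z\le z_*\}$. By compactness, slightly larger levels are good. Therefore all levels are good: the supersonic zones are equal, and $\phi^1=\phi^2$ there.

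By the last claim of Lemma \ref{l:chart}, $\{\phi^j\le0\}$ is the closure of the supersonic zone. Thus both solutions have the same subsonic zone $\Omega$. In it, $w^1$ and $w^2$ are locally Lipschitz weak solutions of (\ref{eq:BVP}). They are smooth by elliptic regularity \cite{GT}, and satisfy
$$\Delta w-\frac{{\rm D}^2w(\nabla w,\nabla w)}{1+|\nabla w|^2}+\frac nw=0.$$
This excludes a positive interior maximum of $w^1-w^2$ or of $w^2-w^1$. Hence $w^1=w^2$.
\enpr

\paragraph{Remark.} Saddles do occur. On the eight rays whose angles are odd multiples of $\pi/8$, put $\Phi_0=|x|\,{\rm sign}\cos2\theta$, and extend $\Phi_0$ linearly in between. Let $\Phi=\Phi_0-t/2$, so that $c^2=|u|^2-1$. On each of these rays, the radial velocity is $\pm1$. The normal velocity is $\pm c$, with the same sign on both sides. The jump conditions follow, and we have a steady solution, in which two jets collide. The origin is a saddle. The subsonic zone is disconnected, because it meets both halves of the horizontal axis and misses the vertical one.

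\section{The sonic curve}

\subsection{A duality}

The following transformation is the de Sitter version of the T-duality of strings in anti-de Sitter space \cite{KT,AM}.
\begin{lemma}\label{l:dual}
Let $(\xi,w)$ solve (\ref{eq:W}) in a simply connected domain, with $w>0$. Then the formula
$$d\tilde\xi=w^{-2}(\xi_\lambda\,d\lambda-\xi_\mu\,d\mu)$$
defines $\tilde\xi$ up to a constant, and $(\tilde\xi,1/w)$ solves (\ref{eq:W}), with $(-A,B)$ in place of $(A,B)$. The transformation is an involution.
\end{lemma}

\bepr
The last equation in (\ref{eq:W}) says that the form above is closed. The same equation for the dual says that $d\xi$ is closed. The first line is clear, and $z=1/w$ satisfies $z\,z_{\lambda\mu}=(1-A\cdot B)z_\lambda z_\mu$.
\enpr

By (\ref{eq:X}), the dual pair defines a solution $\tilde X=(w,\tilde\eta,\tilde\chi)$ of (\ref{eq:wave},\ref{eq:cons}), where $\tilde\eta=w\tilde\xi$. Its first component is $w$, and the value $w=0$ is not singular for this equation. Let $\tilde a=\tilde\eta_\lambda/w_\lambda$ and $\tilde b=\tilde\eta_\mu/w_\mu$. Then
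\begin{equation}\label{eq:rho}
A=\tilde\eta-w\tilde a,\qquad B=w\tilde b-\tilde\eta,\qquad\rho:=\frac1c=\frac{A\wedge(\tilde b-\tilde a)}{1-A\cdot B}\,.
\end{equation}
In particular, $\rho$ is a smooth function of $(\tilde X,\tilde X_\lambda,\tilde X_\mu)$ near $w=0$, where $A\cdot B=-1$.

\subsection{Convexity}

\begin{prop}\label{p:conv}
Let the data be regular. Modulo the period, $\xi$ is a homeomorphism from the interior of $D$ onto the exterior of a convex ${\cal C}^{1,1}$ curve $\Gamma$, and $w\rightarrow0$ on $\Gamma$. The curvature of $\Gamma$ lies between $\inf\rho$ and $\sup\rho$. Moreover, $\tilde X$ is Lipschitz on bounded parts of $\{0<w\le1\}$, where $w_\lambda$ and $w_\mu$ lie between two negative constants.
\end{prop}

\bepr
{\em Bounds.} From (\ref{eq:W}), we have $wA_\mu=w_\mu(B-(A\cdot B)A)$. Since $\tan\delta=c/w$ and $\tilde a=\tilde\xi-A/w$, we obtain
\begin{equation}\label{eq:bds}
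\partial_\mu\log|w_\lambda|=\frac{2w\,w_\mu}{w^2+c^2}\,,\qquad|A_\mu|=\frac{2c\,|w_\mu|}{w^2+c^2}\,,\qquad\tilde a_\mu=\frac{2w_\mu}{w^2+c^2}\,A.
\end{equation}
Similar formul\ae\ hold for $w_\mu$, $B$ and $\tilde b$. Along each coordinate line in $D$, the function $w$ decreases from $+\infty$ to $0$. We integrate (\ref{eq:bds}) starting from $w=1$. This bounds $w_\lambda,w_\mu$ as claimed, and it bounds $\tilde a,\tilde b$ locally. The level sets $\{w=\epsilon\}$ are thus graphs of uniformly bi-Lipschitz decreasing functions. They converge to the upper boundary of $D$, which is such a graph. Both $\xi$ and $\tilde X$ are Lipschitz up to it. Let $\Gamma$ be its image under $\xi$, a closed curve.

{\em Angles.} Let $\alpha$ be the argument of $A$ that is continuous in $\mu$ and equals $\pi+\lambda$ on the initial line. Let $\beta$ be the argument of $B$ that is continuous in $\lambda$ and equals $\pi-\mu$ there. Then $\beta-\alpha=2\delta+2\pi j$, where $j$ is an integer-valued function which vanishes near the initial line.

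Form alternating sums over the corners of a small rectangle. That of $\beta-\alpha$ is small. That of $2\delta$ is less than $2\pi$ in absolute value, locally uniformly. Hence that of $j$ is zero for almost every small rectangle. Thus $j_{\lambda\mu}=0$, and $j\equiv0$. In particular, $\beta-\alpha=\pi+O(w)$.

By (\ref{eq:bds}), $\alpha=\alpha_*(\lambda)+O(w)$ for some function $\alpha_*$. Given two nearby values $\lambda,\lambda'$, choose a line $\mu={\rm cst}$ that meets both of them where $w\le C|\lambda-\lambda'|$. Since $\beta$ is Lipschitz along this line, $|\alpha_*(\lambda)-\alpha_*(\lambda')|\le C|\lambda-\lambda'|$. Thus $\alpha_*$ has a Lipschitz representative, and $\alpha_*(\lambda+2\pi)=\alpha_*(\lambda)+2\pi$.

{\em Curvature.} Parametrize the level set $\{w=\epsilon\}$ by $\lambda$. For almost every $\epsilon$, we have along it
$$\frac{d\xi}{d\lambda}=|w_\lambda|(A-B),\qquad\frac{d\tilde\eta}{d\lambda}=\frac{|w_\lambda|}w(A+B)=i\rho\,\frac{d\xi}{d\lambda}\,.$$
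On the other hand, $A$, $-B$ and $\tilde\eta$ are all equal to $e^{i\alpha_*}+O(\epsilon)$. Let $\ell$ and $\kappa\ell$ be weak-star limits of $2|w_\lambda|$ and $2\rho|w_\lambda|$ as $\epsilon\rightarrow0$. Along $\Gamma$, we get
$$\frac{d\xi}{d\lambda}=\ell e^{i\alpha_*},\qquad\frac{d\alpha_*}{d\lambda}=\kappa\ell,\qquad\inf\rho\le\kappa\le\sup\rho.$$
Hence $\Gamma$ is a closed ${\cal C}^{1,1}$ curve, with positive curvature $\kappa$ and total curvature $2\pi$. It is therefore convex, and positively oriented.

{\em Injectivity.} The Jacobian $w_\lambda w_\mu\sin2\delta$ of $\xi$ is locally bounded below. By Sto\"\i low's theorem, $\xi$ is open and discrete, with positive local degrees. For small $z$, the level curves $\xi=\eta/z$ wind once around any given point. The number of preimages of a point off $\Gamma$, counted with multiplicity, is thus $1$ minus the winding number of $\Gamma$ around it. This is $1$ outside of $\Gamma$, and $0$ inside. Being open, $\xi$ omits $\Gamma$ too. So $\xi$ is a homeomorphism onto the exterior, and $w\rightarrow0$ as $\xi\rightarrow\Gamma$.
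\enpr

\section{The subsonic zone}\label{s:sub}

In this section, $n\ge2$ is arbitrary. We use two known results about (\ref{eq:BVP}), in a bounded convex domain $\Omega$. By Serre \cite[Theorem 1.1 and Lemma 5.1]{S17}, there is a unique positive solution $w\in{\cal C}(\overline\Omega)\cap{\cal C}^\infty(\Omega)$, and $\log w$ is $1$-Lipschitz for the Thompson form of the Hilbert metric. In infinitesimal form, this implies
\begin{equation}\label{eq:Hil}
|\nabla w|\le\frac ws\,,\qquad s:={\rm dist}(\cdot,\partial\Omega).
\end{equation}
By Han, Shen \& Wang \cite{HSW}, the function $w$ is concave.

\begin{prop}\label{p:glue}
Let $\Omega$ be bounded and convex, with a ${\cal C}^{1,1}$ boundary $\Gamma$ whose principal curvatures lie between two positive constants. Let $\phi<0$ be a locally Lipschitz solution of (\ref{eq:ss}) outside of $\overline\Omega$. Assume that $\phi$ tends to $0$ on $\Gamma$, and that $c$ lies between two positive constants. Extend $\phi$ by $\frac12w^2$ in $\Omega$.

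Then (\ref{eq:ss}) holds in $\R^n$, and $c$ still lies between two positive constants.
\end{prop}

\bepr
{\em Bounds.} By Blaschke's rolling theorem, at each point of $\Gamma$ there are a tangent ball of radius $r$ inside $\Omega$ and a tangent ball of radius $R$ containing $\Omega$, with $r$ and $R$ fixed. In a ball, the graph of the solution of (\ref{eq:BVP}) is a hemisphere. The comparison principle gives $w^2\le2Rs$, and $w^2\ge rs$ when $s\le r$. With (\ref{eq:Hil}), we get $w|\nabla w|\le2R$. This bounds $c^2=w^2(1+|\nabla w|^2)$ from above.

Put $k=8R/r$, and consider a point where $ks\le r$. On the same normal, at distance $ks$ from $\Gamma$, the value of $w$ is at least $2\sqrt{2Rs}$. By concavity, $ks|\nabla w|\ge\sqrt{2Rs}$ at the original point. Hence $c\ge w|\nabla w|\ge\sqrt{2Rr}/k$ near $\Gamma$. Elsewhere, $c\ge w$ is bounded below.

In $\Omega$ the flow is smooth, so that the conservation of mass and Bernoulli's law imply the conservation of momentum. It remains to cross $\Gamma$. Let $h_\epsilon=\min(1,|\phi|/\epsilon)$.

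{\em Momentum.} We test the equation against $\zeta h_\epsilon$ on each side. Since $Tv=-2\phi\rho v$, the extra term $\zeta\,T\nabla h_\epsilon$ is bounded. It is supported in $\{|\phi|\le\epsilon\}$, whose measure tends to zero. There is thus no contribution from $\Gamma$.

{\em Mass.} Let $\zeta\ge0$ be a test function. For each of the cut-offs $h=h_\epsilon$ and $h=\min(1,s/\epsilon)$, we have
$$I:=\int_\Omega(\rho v\cdot\nabla\zeta-n\rho\zeta)=-\lim_{\epsilon\rightarrow0}\int_\Omega\zeta\,\rho v\cdot\nabla h.$$
Notice that $\rho|v|=(1-2\phi\rho^2)^{1/2}$ tends uniformly to $1$ at $\Gamma$. The second cut-off therefore gives $-I\le\int_\Gamma\zeta$. For the first one, $v\cdot\nabla h=|v|\,|\nabla h|$, and the lower semi-continuity of the total variation gives $-I\ge\int_\Gamma\zeta$. Hence $I=-\int_\Gamma\zeta$.

Outside of $\Omega$, one has $v\cdot\nabla h_\epsilon=-|v|\,|\nabla h_\epsilon|$, and the same argument gives $+\int_\Gamma\zeta$. The two contributions cancel.
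\enpr

\section{Existence proofs}

\subsection{The criterion}

We prove here the first part of Theorem \ref{th:crit}.

\bigskip

Let the data be regular. Proposition \ref{p:conv} defines $\phi=-\frac12w^2$ outside of $\Gamma$. By (\ref{eq:sound}), its sound speed is $c$. The velocity is bounded, because $a$ is bounded where $z\le1$, while $\xi$ and $v$ are bounded where $w\le1$. Thus $\Phi$ is Lipschitz, and it takes the value $\Phi_0$ at $t=0$.

Modulo the period, the ray through $Y$ defines a homeomorphism from $D$ onto $\cS$. Up to a positive factor, its Jacobian is
$$\det(Y,Y_\lambda,Y_\mu)=z_\lambda z_\mu\,c\,(1+A\cdot B),$$
which is locally bounded below, up to $z=0$. Its inverse is therefore locally Lipschitz, and is a null chart. Lemma \ref{l:wave} and (\ref{eq:data}) give (\ref{eq:weak}). Proposition \ref{p:glue} completes the flow inside $\Gamma$. The point $(t,x)=(0,0)$ is removable, since the fluxes are bounded. We have obtained a solution, whose subsonic zone is the interior of $\Gamma$.

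\bigskip

Conversely, let a solution have a connected subsonic zone. We claim that there is no saddle. Otherwise, let $P$ be one, and put $\phi_*=\phi(P)<0$. By Lemma \ref{l:chart}, the set $\{\phi<\phi_*\}$ has no bounded component, so that it is connected. Joining two of its sectors at $P$, we obtain a Jordan curve in $\{\phi\le\phi_*\}$, with points of $\{\phi>\phi_*\}$ on both sides. On each side, $\phi$ has a local maximum, which is positive by Lemma \ref{l:chart}. This disconnects $\Omega$, and the claim follows.

Thus $\cS$ is covered by null charts with $d\lambda$ proportional to $\omega_+$ and $d\mu$ proportional to $\omega_-$. We choose the orientation so that $\lambda$ increases with $\theta$ on $\partial\cS$. The transition maps act separately on $\lambda$ and on $\mu$, and they define two foliations. Since $z$ is proper and increases at a positive rate along the leaves, each leaf starts on $\partial\cS$ and meets every level of $z$ once. In particular, $\cS$ is a half-cylinder.

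On its universal cover, let $\lambda$ and $-\mu$ be the angles of the feet of the two leaves through a point. These functions are obtained from the local coordinates through finitely many transition maps, so that they form a null chart locally. The map $(\lambda,\mu)$ is injective, because $\mu$ increases strictly along each leaf $\lambda={\rm cst}$. Its image $D$ contains the triangles of its points.

By Lemma \ref{l:wave}, $X$ solves (\ref{eq:wave},\ref{eq:data}) in $D$. From $v\cdot A=v\cdot B=w$, we have $A\cdot B>-1$. By (\ref{eq:sound}), the quantity (\ref{eq:c}) is the sound speed, up to the sign of the Jacobian of $\xi$. This sign is constant, and it is positive because $c=c_0$ on the initial line. Hence the data is regular.
\enpr

\subsection{Perturbation of the data}

We turn to the second part of Theorem \ref{th:crit}. Let $X^0$ correspond to a continuous regular data. It is of class ${\cal C}^1$. By Proposition \ref{p:conv}, its dual $\tilde X^0$ is Lipschitz up to the curve $\{w^0=0\}$. Since $\tilde X^0_{\lambda\mu}$ is bounded, both first derivatives extend continuously to this curve.

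Lemma \ref{l:loc} continues $\tilde X^0$ as a ${\cal C}^1$ solution a little beyond, into the region $w^0<0$. Let $K$ be a compact union of triangles based on $\cC=\{w^0=1\}$, which crosses the curve $\{w^0=0\}$ over more than a period. If $K$ does not go too far beyond this curve, then by continuity $w^0_\lambda$ and $w^0_\mu$ are negative on $K$, while $1-A\cdot B$ and the density (\ref{eq:rho}) are positive.

Consider now a data which is $L^\infty$-close to the given one. By Lemma \ref{l:loc}, the solution $X$ exists on $\{z^0\le2\}$, and is close to $X^0$ in the Lipschitz norm. There, $z_\lambda$, $z_\mu$, $1+A\cdot B$ and $c$ remain between positive constants.

Normalize $\tilde\xi$ so that it equals $\tilde\xi^0$ at one point of $\cC$. The Cauchy data of $\tilde X$ on $\cC$ are then close to those of $\tilde X^0$. By Lemma \ref{l:loc} again, $\tilde X$ extends to $K$, and is close to $\tilde X^0$ in the Lipschitz norm. In particular, $w$ is uniformly decreasing in both variables, and it vanishes along a curve close to $\{w^0=0\}$. By (\ref{eq:rho}), the density remains between two positive constants.

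Below that curve, the dual of $\tilde X$ continues $X$. This continuation is periodic by uniqueness, and $z=1/w$ tends to $+\infty$ at the curve. The data is therefore regular. This ends the proof of Theorem \ref{th:crit}.
\enpr

\subsection{Proof of Theorem \ref{th:small}}

In view of Theorems \ref{th:uniq} and \ref{th:crit} and of the invariances, it is enough to solve the problem for $(\rho_0,u_0)=(1,Mx/|x|)$, $M\ge0$, with a connected subsonic zone. The case $M=0$ is the state at rest.

Axisymmetric flows are classical (see \cite{GSZ}), and we only sketch their short construction for $M>0$. With $r=|\xi|$ and $u=U(r)\xi/r$, the supersonic equations are
$$U'=\frac{c^2U}{rw^2}\,,\qquad cc'=-(r-U)U',\qquad w^2=(r-U)^2-c^2.$$
In the variable $1/r$, this system is regular at infinity, where we prescribe $(U,c)=(M,1)$. As $r$ decreases and while $w>0$, the velocity $U$ decreases within $(0,M]$, and $c$ increases. Below any radius $r_1$, the increment of $c^2$ is at most $2r_1M$, so that $c$ is bounded. Finally, $(w^2)'=2(r-U)\ge2c\ge2$. Hence the solution exists until $w$ vanishes, at some radius $r_*\ge1$. Proposition \ref{p:glue} completes it in the disk of radius $r_*$.
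\enpr

\subsection{Higher dimension}

We finally prove Theorem \ref{th:high}. Write $\Phi=|x|\Psi(\tau,\theta)$, where $\tau=t/|x|$ and $\theta\in S^{n-1}$. For smooth flows, (\ref{eq:mass},\ref{eq:Bern}) is a quasilinear wave equation for $\Psi$, and it implies (\ref{eq:mom}). At the state of rest, its principal part is $(1-\tau^2)\partial_\tau^2-\Delta_\theta$. By the local theory and the continuous dependence upon the data \cite[Chapter VI]{Ho}, a smooth solution exists for $\tau\le\frac34$. It is $O(\epsilon)$-close to the state of rest, with as many derivatives as we wish if $N$ is large. This region contains the level set $w=1$, which is close to the sphere $|\xi|=\sqrt2$.

For $w\le1$, we look for the level sets in the form $|\xi|=R(w,\theta)$. The conservation of mass is the Euler--Lagrange equation of
$$\int w^{-n}\sqrt{|\nabla w|^2-1}\,d\xi=\int w^{-n}R^{n-1}\sqrt{1+R^{-2}|\nabla R|^2-R_w^2}\,dw\,d\theta.$$
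In the right-hand side and below, $\nabla$ and $\dv$ act on the sphere. Let us introduce
$$\Pi=wR^{n-1}\rho,\qquad H(R,\nabla R,\Pi)=\sqrt{(R^{2n-2}+\Pi^2)(1+R^{-2}|\nabla R|^2)}\,.$$
The Hamiltonian form of the equation is
\begin{equation}\label{eq:Ham}
R_w=H_\Pi,\qquad\Pi_w=\frac nw\Pi+F,\qquad F:=\dv\,H_{\nabla R}-H_R.
\end{equation}
The state of rest is $\bar R=\sqrt{1+w^2}$, $\bar\Pi=w\bar R^{n-1}$. Near it, the Hessian $H''$ of $H$ with respect to $(\nabla R,\Pi)$ is uniformly positive, so that the system is hyperbolic. Its mixed entries are $O(|\Pi|)$. The only singular term is linear, and it is a damping as $w$ decreases.

Let $k=n+1$, and let $\partial^\gamma$ run over the products of at most $k$ infinitesimal rotations. Put
$$y=\partial^\gamma(R-\bar R),\qquad\varpi=\partial^\gamma(\Pi-\bar\Pi),\qquad({\cal A},{\cal B})=H''(\nabla y,\varpi),$$
and
$${\cal E}(w)=\sum_\gamma\int_{S^{n-1}}({\cal A}\cdot\nabla y+{\cal B}\varpi+y^2)\,d\theta.$$
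This energy is equivalent to $\|R-\bar R\|_{H^{k+1}}^2+\|\Pi-\bar\Pi\|_{H^k}^2$, and ${\cal E}(1)=O(\epsilon^2)$.

Assume that the solution exists on $[w,1]$, with ${\cal E}\le\epsilon$. Then $F-\bar F=O(\sqrt\epsilon)$ uniformly. The formula
$$\Pi(w)=w^n\Pi(1)-w^n\int_w^1s^{-n}F(s)\,ds$$
gives, because $n\ge2$,
\begin{equation}\label{eq:Pi}
|\Pi-\bar\Pi|\le C\sqrt\epsilon\,w.
\end{equation}
In particular, $\Pi/w$ and the first derivatives of $H''$ are bounded. Differentiating (\ref{eq:Ham}), we have
$$y_w={\cal B}+f_1,\qquad\varpi_w=\dv\,{\cal A}+\frac nw\varpi+f_2,$$
where $\|f_1\|_{H^1}+\|f_2\|_{L^2}\le C\sqrt{\cal E}$ by Moser's commutator estimates. The integral of ${\cal A}\cdot\nabla{\cal B}+{\cal B}\,\dv\,{\cal A}$ vanishes. Therefore
$$\frac{d{\cal E}}{dw}\ge\frac{2n}w\sum_\gamma\int{\cal B}\varpi\,d\theta-C{\cal E}\ge-C'{\cal E},$$
because ${\cal B}\varpi\ge-C|\Pi|\,|\nabla y|\,|\varpi|$. Gronwall's lemma improves our assumption into ${\cal E}\le C\epsilon^2$. For small $\epsilon$, the solution thus exists for all $w\in(0,1]$.

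By (\ref{eq:Pi}), the density $\rho=\Pi/(wR^{n-1})$ is uniformly close to $1$, and $R_w=H_\Pi$ is positive. As $w\rightarrow0$, the function $R$ converges to a limit that is close to $1$ in $H^{k+1}\subset{\cal C}^2$. We have obtained a smooth supersonic flow outside of a uniformly convex hypersurface, on which $\phi$ vanishes. Proposition \ref{p:glue} completes it, and the proof of Theorem \ref{th:high} is finished.
\enpr

\end{document}
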